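# Natural measures on SLE and CLE fractals from one-point estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Li used Liouville quantum gravity (LQG) to construct and characterize natural measures on SLE boundary touching points, CLE carpets and gaskets, SLE cut points, and CLE pivotal points. We give a proof without LQG. Existence in the bulk follows from a short lemma that turns a one-point estimate into convergence of Minkowski-type contents. Uniqueness follows by identifying the intensity and applying the Markov property. Two of the original axioms are reformulated, as explained below.

## 1. The theorem

Let $d$ be the dimension of the fractal and $\alpha$ its codimension. Thus $d=1-\alpha$ in the first row below and $d=2-\alpha$ in the others.

| Fractal | Parameters | $\alpha$ |
|---|---|---|
| $\mathrm{SLE}_\kappa(\rho)\cap\mathbb R_+$ | $\kappa\in(0,4)$, $\rho\in(-2,\kappa/2-2)$ | $(\rho+2)(2\rho+8-\kappa)/(2\kappa)$ |
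| Carpet or gasket of non-nested $\mathrm{CLE}_\kappa$ | $\kappa\in(8/3,8)$ | $(3\kappa-8)(8-\kappa)/(32\kappa)$ |
| Cut set $\mathcal C$ of $\mathrm{SLE}_\kappa$ | $\kappa\in(4,8)$ | $3\kappa/8-1$ |
| Pivotal points of nested $\mathrm{CLE}_\kappa$ | $\kappa\in(4,8)$ | $(12-\kappa)(4+\kappa)/(8\kappa)$ |

A *natural measure* is a measurable function of the curve or loop ensemble, carried by the fractal, that satisfies the following axioms.

In the boundary case, $\eta$ runs in $\mathbb H$ from $0$ to $\infty$ with force point $0^+$. We require:

- $\mathbb E\nu[0,1]<\infty$.
- $\nu(a\,\cdot\,;a\eta)=a^d\nu(\cdot\,;\eta)$ for $a>0$.
- If $\sigma$ is a stopping time with $\eta(\sigma)\in\mathbb R_+$ and $f$ is the centred Loewner map at time $\sigma$, then, given the past, the image of the future curve and the measure $f_*(|f'|^d\nu|_{(\eta(\sigma),\infty)})$ have the joint law of $(\eta,\nu)$.

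In the three bulk cases there is a measure for each simply connected domain $D$, including $D=\mathbb C$ for pivotal points. We require:

- **Covariance.** A conformal map $\psi$ sends $\nu$ to $\psi_*(|\psi'|^d\nu)$.
- **Locality.** For open $U$, the mass $\nu(U)$ is a function, not depending on $D$, of the local data. For carpets and gaskets, these are the loops contained in $U$. For cut points, they are $\eta\cap U$ and $\mathcal C\cap U$. For pivotal points, they are the loops and arcs in $U$.
- **Finiteness.** Compact sets have finite expected mass. For pivotal points, $\nu$ is only $\sigma$-finite, and we require this on the intersection of two interfaces (model (p) of Section 5), in at least one marked domain.

Identities are required almost surely. The exception is the pivotal case, where covariance and locality are identities for a function defined on all locally finite collections of loops and chords.

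**Theorem.** *In each of the four cases there is a nonzero natural measure, and every natural measure is a.s. a deterministic multiple of it.*

### Relation to the original statements

The first two cases are Theorems 1.2 and 1.10 of Cai and Li [CL], with $\mathrm{CLE}_4$ added. The last two are their Theorems 1.8 and 1.6, with two changes.

1. For cut points, [CL] lists only $\eta\cap U$ as local data. This does not determine which points of $U$ are cut points, because the curve can reconnect outside $U$. So I include $\mathcal C\cap U$, which only strengthens uniqueness.

2. For pivotal points, I use locality in the form of [CL, Proposition 5.4], read pathwise as above. I impose "finiteness on the intersection of two interfaces" [CL, Remark 1.4] directly. Cai and Li instead formalize it through a set $P_0$ built from a pseudo-interface. **I do not prove that version.** As I read its definition, the quantum mass of $P_0$ is a sum of terms of order $\ell^{\kappa/4-1}$ over the jumps $\ell$ of a $(2-\kappa/4)$-stable subordinator, and such a sum diverges for $\kappa\le6$. Nothing below uses this observation.

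### Previous work and what is new

The proofs in [CL] use conformal welding, a requantization procedure, CLE percolation on LQG, and the exact law of the quantum carpet mass. Other known results are these:

- Zhan [Z1] constructed the boundary measure as a Minkowski content, using one- and two-point Green's functions. Alberts and Sheffield [AS] had characterized its analogue for ordinary SLE.
- Miller and Schoug [MSc] constructed the carpet and gasket measures from LQG, including $\kappa=4$, and proved uniqueness by a martingale argument. Starting from their measure, Miller and Yuan [MY] identified it with Minkowski content.
- Kavvadias and Miller [KM] also construct a cut point measure from LQG. For $\kappa=6$, the cut and pivotal contents are treated in [HLLS, HLS].

The main new step here is Lemma 1, which removes the need for both LQG and bulk two-point estimates. The substantial inputs are Markov properties and the one-point probability estimates of [SSW, Z2, Z3]. These neither construct nor characterize a measure.

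The proof also shows that **the Minkowski content of the cut set exists for every $\kappa\in(4,8)$**. This was left open in [CL] and in [Z3], where a two-point Green's function was proposed as the next step.

Below, $c,C$ are positive constants that may change from line to line and may depend on a compact set containing $z$. We write $\mathrm{CR}$ for conformal radius.

## 2. Two tools

Let $\mathsf r:D\to[0,\infty]$ be a jointly measurable random function on a planar domain, and let $0<\alpha<2$. Put
$$E_r(z)=\{\mathsf r(z)<r\},\qquad \xi_r(z)=r^{-\alpha}\mathbf 1_{E_r(z)}.$$

**Lemma 1.** *Suppose that, for all small $r$ and locally uniformly in $z$, there are a $\sigma$-field $\mathcal G$, a $\mathcal G$-measurable set $N$, and an event $L$ such that:*

*(a) $\mathbb E\xi_r(z)\le C$, and $\mathbb E\big|\mathbb E[\xi_r(z)-\xi_{r'}(z)\mid\mathcal G]\big|\le Cr^c$ for $r'\in[r/2,r]$.*

*(b) $\operatorname{Area}(N)\le Cr^{\alpha+c}$, and on $L$ the function $\mathsf r\wedge r$ agrees outside $N$ with a $\mathcal G$-measurable function.*

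*(c) $\mathbb P(E_r(z)\setminus L)\le Cr^{\alpha+c}$.*

*Then $\xi_r(z)\,dz$ a.s. converges vaguely as $r\to0$. The convergence also holds in $L^1$ against each test function.*

*Proof.* The idea comes from Stein's method for locally dependent sums. Fix $f\in C_c(D)$ with $0\le f\le1$, and set
$$Y(z)=f(z)(\xi_r(z)-\xi_{r'}(z)),\qquad S=\int Y(z)\,dz .$$
Since $|Y|\le4r^{-\alpha}$, condition (b) gives, for each $z$, a $\mathcal G$-measurable variable $S_z$ with $|S-S_z|\le Cr^c$ on $L$.

Let $\chi(x)=\max(-1,\min(1,r^{-c/2}x))$. Then $|S|\le r^{c/2}+S\chi(S)$, and
$$\mathbb E[Y(z)\chi(S)]=\mathbb E[Y(z)\chi(S_z)]+\mathbb E\big[Y(z)(\chi(S)-\chi(S_z))\big].$$
The first term is $O(r^c)$ by (a). The second contributes $O(r^{c/2})$ on $L$, by (a), and $O(r^c)$ off $L$, by (c). Integrating in $z$ gives $\mathbb E|S|\le Cr^{c/2}$.

Summing over dyadic scales shows that $\int f\xi_r$ converges in $L^1$ at rate $r^{c/2}$. It therefore converges a.s. along $r_n=n^{-4/c}$. Since $E_r$ is monotone in $r$ and $r_{n+1}/r_n\to1$, it converges a.s. as $r\to0$. Apply this to a countable dense family of test functions. ∎

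**Covariance is automatic.** Suppose that a conformal map $\psi$ multiplies small values of $\mathsf r(z)$ by $|\psi'(z)|(1+o(1))$, locally uniformly. Use test functions on whose supports $|\psi'|$ is nearly constant, together with monotonicity in $r$. This shows that the limit exists for the image configuration and equals $\psi_*(|\psi'|^{2-\alpha}\nu)$. The argument is deterministic.

The second tool is the **Campbell measure**
$$Q_\mu(dz,d\omega)=\mu(dz;\omega)\,\mathbb P(d\omega).$$
If $\mu$ and $\nu$ are functions of $\omega$ with locally finite intensities and $Q_\mu=Q_\nu$, then $\mu=\nu$ a.s.

## 3. Boundary touching points

Let $g_t$ be the Loewner maps, $W$ the driving function, and $V$ the force point. Put $O=V-W$. The zeros of $O$ are the times at which $\eta$ lies on $\mathbb R_+$.

Let $T_x<\infty$ be the hitting time of $[x,\infty)$. Before $T_x$, the process $X=g_t(x)-W_t$ satisfies $X>O$ and
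$$dX=(2/X+\rho/O)\,dt-\sqrt\kappa\,dB .$$

### Existence

We use stopped martingales and a two-point supermartingale, in the spirit of Schramm and Zhou [SZ]. Let $\beta=(2\rho+8-\kappa)/\kappa$, so that $\alpha=\beta(\rho+2)/2<\beta$. Define
$$\Upsilon_t(x)=\frac{X-O}{g_t'(x)},\qquad M_t(x)=\Upsilon_t(x)^{-\alpha}(1-O/X)^\beta\le\big(g_t'(x)/X\big)^\alpha .$$
This local martingale appears in [MW]. Itô's formula gives $dM=\beta\sqrt\kappa\,M\,dB/X$.

For $r<x$, stop $M(x)$ when $\Upsilon(x)$ reaches $r$, or at $T_x$. The result is a martingale bounded by $r^{-\alpha}$. In this section, $\xi_r(x)$ denotes its terminal value, so $\mathbb E\xi_r(x)=x^{-\alpha}$.

If $\Upsilon(x)$ does not reach $r$, then $g_t'(x)\to0$ as $t\uparrow T_x$. Hence $\int^{T_x} X^{-2}dt=\infty$, and so $\xi_r(x)=0$. By Koebe's theorem, $\xi_r(x)>0$ therefore implies $\operatorname{dist}(x,\eta)\le4r$.

For $x<y$, put $Y=g_t(y)-W_t$, $u=X/Y$, $Z=g_t'(y)/(Y-X)$, and
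$$N_t=M_t(x)Z^\alpha(1+\lambda u)\ge M_t(x)M_t(y).$$
By Itô's formula, the drift of $N$ is
$$M_t(x)Z^\alpha\frac{1-u}{XY}\Big\{2\alpha(1+\lambda u)+\lambda\big[2+(2-\kappa)u-\kappa\beta+\rho X/O\big]\Big\}.$$
As $\rho<0$, we have $\rho X/O\le\rho$. With this bound, the expression in braces becomes affine in $u$. Its values at $u=0$ and $u=1$ are
$$2\alpha-\lambda(6+\rho-\kappa)\qquad\text{and}\qquad 2\alpha-\lambda(4+\rho-2\alpha).$$
Both are negative for large $\lambda$, and then $N$ is a supermartingale.

Stop when the first of $M(x)$ and $M(y)$ is stopped. After that time one factor is constant and the other is a bounded martingale. Thus
$$\mathbb E[\xi_r(x)\xi_{r'}(y)]\le(1+\lambda)x^{-\alpha}(y-x)^{-\alpha}.\tag{1}$$

The covariation of $M(x)$ and $M(y)$ is increasing, so the left side of (1) increases to a limit as $r,r'\downarrow0$. Since $\alpha<1$, dominated convergence shows that $\int f\xi_r\,dx$ is Cauchy in $L^2$ for $f\in C_c(0,\infty)$. The same argument gives the same limit for thresholds $r(x)$ tending to zero locally uniformly.

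The limit measure $\nu$ is carried by $\eta\cap\mathbb R_+$, has intensity $x^{-\alpha}dx$, and satisfies scaling. By (1), it has no atoms.

Finally, suppose $O_\sigma=0$ and let $f=g_\sigma-W_\sigma$. For $x>\eta(\sigma)$ and small $r$,
$$\xi_r(x)=f'(x)^\alpha\,\tilde\xi_{rf'(x)}(f(x)),$$
where $\tilde\xi$ belongs to the image curve. Letting $r\to0$ gives the Markov axiom.

### Uniqueness

Let $\mu\neq0$ be natural. By scaling, we may normalize its intensity to be $x^{-\alpha}dx$. We identify the past and the future of $T_x$ under $Q_\mu$. The second step is needed because the axioms do not say that $\mu$ is adapted.

*The past.* For dyadic $q\ge0$, let $\sigma_q$ be the first zero of $O$ in $[q,\infty)$. Let $\mathcal P_q$ consist of the $\mathcal B(\mathbb R_+)\otimes\mathcal F_{\sigma_q}$-measurable subsets of $\{(x,\omega):\sigma_q<T_x\}$. The Markov axiom gives
$$Q_\mu(A)=\int\mathbb E[M_{\sigma_q}(x)\mathbf 1_A]\,dx=Q_\nu(A),\qquad A\in\mathcal P_q .$$
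The union of the $\mathcal P_q$ is a $\pi$-system, so $Q_\mu=Q_\nu$ on the $\sigma$-field $\mathcal P$ it generates.

Since $\nu$ has no atoms,
$$x=\sup\{\eta(\sigma_q):\sigma_q<T_x\}\tag{2}$$
holds $Q_\nu$-a.e. This event belongs to $\mathcal P$, so it also holds $Q_\mu$-a.e. On it, $\mathcal P$ determines $x$ and $W|_{[0,T_x]}$.

*The future.* Put $W^x=W_{T_x+\cdot}-W_{T_x}$ and $\theta_aw=a\,w(\cdot/a^2)$. By scaling, $(x,\theta_{1/x}W^x)$ has distribution $x^{-\alpha}dx\otimes\Lambda$ under $Q_\mu$, for some probability measure $\Lambda$. Let $F$ be a bounded uniformly continuous function on path space with $\mathbb EF(W)=0$, and set $v(y)=\Lambda(F\circ\theta_y)$.

We claim that $v(y)\to0$ as $y\to0$. Condition $Q_\mu$ on $x\in[1,2]$. Then $v(y)$ is the mean of $F(\theta_{y/x}W^x)$, and the law of $W$ is absolutely continuous with respect to $\mathbb P$. Brownian scaling is mixing, and $W$ is a function of $B$ that commutes with scaling. Hence $(x,\theta_yW)$ converges in law to $(x,W')$, where $W'$ is an independent $\mathrm{SLE}_\kappa(\rho)$ driving function. The time shift $y^2T_x$ tends to zero, so $\theta_{y/x}W^x$ converges in law to $\theta_{1/x}W'$, which has the law of $W'$. This proves the claim.

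For $A\in\mathcal P_q$ of finite measure, the Markov axiom gives
$$Q_\mu[F(W^x);A]=Q_\mu[v(X_{\sigma_q});A].$$
Split $A$ according to the first $p\in2^{-n}\mathbb N\cap[q,\infty)$ for which $\sigma_p<T_x$ and $X_{\sigma_p}<\delta$. Each piece belongs to the corresponding $\mathcal P_p$. By (2), the pieces exhaust $A$ as $n\to\infty$. Therefore
$$|Q_\mu[F(W^x);A]|\le Q_\mu(A)\sup_{y<\delta}|v(y)|,$$
which tends to zero with $\delta$.

So under $Q_\mu$, the path $W^x$ is independent of $\mathcal P$ and has the original law of $W$. The same holds under $Q_\nu$. Hence $Q_\mu=Q_\nu$. ∎

## 4. The carpet and the gasket

CLE is conformally invariant and locally finite. It also has the restriction property [Sh, SW, GMQ]. Let $U\Subset D$ be a disc or square, and remove from $U$ the loops not contained in $U$, together with the points they surround. Given those loops, the components of the remaining set $U^*$ carry independent CLEs.

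Let $\mathsf r(z)$ be the conformal radius at $z$ of the component containing $z$ of the complement of the loop around $z$. The explicit density in [SSW, Theorem 1] gives, for all small $b>0$ and all $r>0$,
$$\mathbb E\xi_r(z)=c_0\,\mathrm{CR}(z,D)^{-\alpha}+O\big(r^b\,\mathrm{CR}(z,D)^{-\alpha-b}\big),\qquad c_0>0.\tag{3}$$

An *exploration* of the CLE in $\mathbb D$ produces a simply connected domain $D_1\ni0$, of conformal radius $\varrho$, with one of two outcomes.

- It *dies*, and $\mathsf r(0)\ge\varrho$.
- It *survives*. Then the loop around $0$ lies in $\overline{D_1}$, and the loops not contained in $\overline{D_1}$ avoid $D_1$. Given these loops and $D_1$, the remaining loops form a CLE in $D_1$.

By (3) and Fatou's lemma, every exploration satisfies
$$\mathbb E[\varrho^{-\alpha};\text{ survival}]\le1.\tag{4}$$

**Lemma 2.** *There is an exploration such that $D_1\subset\frac12\mathbb D$ on survival, and $\mathbb E\varrho^{-\alpha-b}<\infty$ for some $b>0$.*

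*Proof.* Note that $\alpha<1-\kappa/8$.

For $\kappa\le4$, use restriction to $\frac12\mathbb D$. The probability that a loop crosses from radius $\frac12$ to radius $s$ is $O(s^{1-\kappa/8})$ [GNQ, §3], which gives the moment bound.

For $\kappa>4$, use the branch of the exploration tree aimed at $0$. With positive probability it closes a clockwise loop around $0$ inside $\frac12\mathbb D$ before closing the CLE loop around $0$ [MSW, §3]. Call this success. Choose $t_0$ so that success before radial time $t_0$ has positive probability.

Run the branch until success, death, or time $t_0$. In the last case, finish the loop being traced. Its remainder is a chordal $\mathrm{SLE}_\kappa$, with CLEs in the complementary components [Sh; AMY, §1.2].

A chordal $\mathrm{SLE}_\kappa$ comes within distance $s$ of an interior point with probability $O((s/\mathrm{CR})^{1-\kappa/8})$ [B]. So this move has $\mathbb E\varrho^{-\lambda}<\infty$ for $\lambda<1-\kappa/8$. Put
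$$m(\lambda)=\mathbb E[\varrho^{-\lambda};\text{ survival without success}].$$
By (4), $m(\alpha)<1$, so $m(\alpha+b)<1$ for small $b$.

Repeat the move in uniformized coordinates until success or death. The resulting moment is bounded by a geometric series with ratio $m(\alpha+b)$. The inclusion follows from Schwarz's lemma. ∎

### Existence

Iterate Lemma 2 around $z$. This gives domains $D=D_0\supset D_1\supset\cdots$ with conformal radii $\varrho_n$, frozen after death. On survival, $\varrho_{n+1}\le\varrho_n/2$, and Koebe's growth theorem gives $\operatorname{diam}D_{n+1}\le4\varrho_n$.

Let $k$ be the first index at which $\varrho_k\le\sqrt r$ or the exploration has died. Then $k\le C\log(1/r)$. By Lemma 2 and (4),
$$\mathbb E\varrho_{k+1}^{-\alpha-b}\le C\sum_n\mathbb E[\varrho_n^{-\alpha-b};\,n<k]\le Cr^{-b/2}\log(1/r).$$

If step $k+1$ survives, let $N=D_{k+1}$, and let $\mathcal G$ reveal the exploration and all loops outside $N$. Otherwise let $N=\varnothing$ and let $\mathcal G$ reveal everything. In both cases,
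$$\big|\mathbb E[\xi_r(z)-\xi_{r'}(z)\mid\mathcal G]\big|\le Cr^b\varrho_{k+1}^{-\alpha-b}.$$
On survival this is (3). On death it follows from $\mathsf r(z)\ge\varrho_{k+1}$.

Also $\operatorname{Area}(N)\le Cr$ and $\alpha<1$. So Lemma 1 applies, with $L$ the sure event. It gives a covariant measure $\nu$ on the carpet or gasket with intensity $c_0\mathrm{CR}(z,D)^{-\alpha}dz$.

For locality, let $\Gamma_\delta$ be the union of the loops of diameter at least $\delta$. Fix $n$ so large that $\operatorname{diam}D_n<\delta$ on survival. On that event, $\operatorname{dist}(z,\Gamma_\delta)<s$ forces $\varrho_n\le4s$. Treating survival and death as above gives
$$\mathbb E[\xi_r(z);\ \operatorname{dist}(z,\Gamma_\delta)<s]\le C(s^b+r^b)\,\mathbb E\varrho_n^{-\alpha-b}\le C_\delta(s^b+r^b).\tag{5}$$
With $s=r$, this shows that points surrounded by large loops do not contribute to the limit. So $\nu|_U$ is computed from the loops contained in $U$, by a rule independent of $D$.

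Letting $r\to0$ and then $s\to0$ in (5) also shows that $\nu$ charges no loop.

### Uniqueness

This is a martingale argument, as in [MSc]. Let $\mu\ne0$ be natural. The measure $\mathrm{CR}(z,D)^{-d}\,\mathbb E\mu(dz)$ is invariant under the automorphisms of $D$, so it is a multiple of hyperbolic area. We may therefore assume that $\mu$ and $\nu$ have the same intensity in every domain.

For an open dyadic square $S\Subset D$, let $\mathcal G_S$ be generated by the loops not contained in $S$. Restriction and locality give
$$\mathbb E[\mu(S)\mid\mathcal G_S]\ge\mathbb E[\mu(S^*)\mid\mathcal G_S]=\mathbb E[\nu(S^*)\mid\mathcal G_S]=\mathbb E[\nu(S)\mid\mathcal G_S].$$
The last equality holds because $\nu$ charges neither loops nor their interiors.

Let $\mathcal F_n$ be generated by the loops meeting the grid of mesh $2^{-n}$. It is contained in $\mathcal G_S$ for every square $S$ of that grid. Grid lines have zero intensity, so summing over the squares in a fixed dyadic square $S_0$ gives
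$$\mathbb E[\mu(S_0)-\nu(S_0)\mid\mathcal F_n]\ge0 .$$
The $\mathcal F_n$ increase to the full $\sigma$-field. Hence $\mu(S_0)\ge\nu(S_0)$ a.s. The means agree, so $\mu=\nu$. ∎

## 5. Cut points and pivotal points

Fix $\kappa\in(4,8)$. We use the usual description of a cut point: it is a point $\eta(t)\in D$, visited once, with $\eta[0,t)\cap\eta(t,\infty]=\varnothing$.

### 5.1 Two models and the facts we use

Let $\mathbf D=(D;w_1,v_1,w_2,v_2)$ be a domain with four boundary points in cyclic order.

- **Model (c).** The curve $\eta$ is an $\mathrm{SLE}_\kappa$ from $w_1$ to $w_2$. Let $J_j$ be the open arc between $v_1$ and $v_2$ that contains $w_j$. The set $\mathcal X$ consists of the cut points $\eta(t)$ for which $J_1\cup\eta[0,t)$ and $J_2\cup\eta(t,\infty]$ are disjoint. Put $\rho=\kappa-4$.
- **Model (p).** Two chords $\eta_j$ join $w_j$ to $v_j$. Given either one, the other is an $\mathrm{SLE}_\kappa$ in its complementary component. The remaining components carry independent nested CLEs. Put $\mathcal X=\eta_1\cap\eta_2\cap D$ and $\rho=2$.

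Map $(D,z)$ to $(\mathbb D,0)$ and identify the marked points with their angles. Write $s_{xy}=|\sin\frac{x-y}2|$, and set
$$\Psi=s_{w_1w_2}^{2/\kappa}\,s_{v_1v_2}^{\rho^2/(2\kappa)}\prod_{i,j}s_{w_jv_i}^{\rho/\kappa}.$$
The partition function of (c) is $\mathcal Z=s_{w_1w_2}^{1-6/\kappa}$. That of (p) is
$$\mathcal Z=(s_{w_1v_1}s_{w_2v_2})^{1-6/\kappa}\,q^{2/\kappa}\,{}_2F_1\!\left(\tfrac4\kappa,1-\tfrac4\kappa;\tfrac8\kappa;q\right),\qquad q=\frac{s_{w_1v_2}s_{w_2v_1}}{s_{w_1w_2}s_{v_1v_2}}.$$

**(F1) Markov property** [MSh, Z2, Z3, AMY]. Both models are conformally invariant and have the domain Markov property from every endpoint of a curve. In radial coordinates, the curve from $w_j$ is driven by $dw_j=\sqrt\kappa\,dB+\kappa\,\partial_{w_j}\log\mathcal Z\,dt$.

**(F2) One-point estimate** [Z2 and Z3, Theorem 1.1 of each]. In (c), let $p_r$ be the probability that $\mathcal X$ meets $B(z,r)$. In (p), let it be the probability that both chords do. With $R=\operatorname{dist}(z,\partial D)$, as $r/R\to0$,
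$$p_r=G_{\mathbf D}(z)\,r^\alpha\big(1+O((r/R)^b)\big),\qquad G_{\mathbf D}(z)=c_\kappa\,\mathrm{CR}(z,D)^{-\alpha}\,\Psi/\mathcal Z\le CR^{-\alpha}.$$
Here $b,c_\kappa>0$, and all constants depend only on $\kappa$.

**(F3) Unforced crossings** [KS, Proposition 2.6 and the proof of Theorem 1.10]. Consider chordal $\mathrm{SLE}_\kappa$ in any simply connected domain, and an annulus of radii $r<R$ whose inner circle meets the boundary. A crossing is *unforced* if it uses a component of the annulus in the domain that does not separate the endpoints. An unforced crossing has probability at most $C(r/R)^{c}$.

**(F4) Partial exploration** [AMY, §1.2]. Let $V\Subset U\Subset D$ be discs or squares. In a nested CLE, or in model (p), reveal all maximal segments that meet $D\setminus U$ and avoid $V$. One unexplored chord remains for each excursion into $U$ that meets $V$. Condition also on how the chords pair their endpoints. Then each chord is an $\mathrm{SLE}_\kappa$ given the others, and the complementary components carry independent CLEs. With exactly two chords, this is model (p).

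In these ensembles no point is visited three times, by the argument of [MW, Remark 5.3]. Such a point would lie on three chords of some partial exploration. Given the others, a chord is an SLE in a domain whose boundary has only finitely many points common to two other chords, and SLE a.s. misses given boundary points.

### 5.2 Existence

We work in $\mathbb D$ and treat two settings together:

- an ordinary SLE, with $\mathsf r(z)=\operatorname{dist}(z,\mathcal C)$;
- model (p), with $\mathsf r(z)=\max_j\operatorname{dist}(z,\eta_j)$.

Explore each curve from both ends until it enters the open disc $B(z,\varepsilon)$. Let $\mathcal G_\varepsilon$ be the resulting $\sigma$-field, and call the unexplored part of the curves the *$\varepsilon$-middle*.

Let $A_\varepsilon\in\mathcal G_\varepsilon$ be the event that every curve enters the disc. In the first setting, require also that the two explored ends are disjoint. Then $E_r(z)\subset A_\varepsilon$ for $r\le\varepsilon$. On $A_\varepsilon$, by (F1), the middle is an SLE, or a pair of chords as in (p), in a domain $D_\varepsilon\supset B(z,\varepsilon)$.

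**Lemma 3.** *There is $\Delta>0$ such that, on $A_\varepsilon$ and given $\mathcal G_\varepsilon$, the middle leaves $B(z,R)$ with probability at most $C(\varepsilon/R)^\Delta$.*

*Proof.* The endpoints of the middle lie on $\partial B(z,\varepsilon)$ and divide $\partial D_\varepsilon$ into arcs. Each component $F$ of $D_\varepsilon\setminus\overline B(z,\varepsilon)$ borders only one of these arcs. For a single curve, every crossing from radius $2\varepsilon$ to radius $R$ is therefore unforced, and (F3) applies.

For two chords, split the annulus at radius $\sqrt{\varepsilon R}$. Suppose that $\eta_1$ escapes through $F$, and let $J$ be the boundary arc that $\eta_1$ separates from $\eta_2$.

If $F$ does not border $J$, the crossing is unforced given $\eta_2$. If $F$ borders $J$, there are two possibilities. Either $\eta_2$ crosses the inner annulus in $F$, which is unforced given $\eta_1$. Or it does not, and then the crossing of the outer annulus by $\eta_1$ is unforced given $\eta_2$. Apply (F3) to both chords and both annuli. ∎

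In the first setting, mark $D_\varepsilon$ with the two tips and with the two extreme points $v_1,v_2$ at which the initial piece touches $\partial\mathbb D$. This makes the middle an instance of (c). Its set $\mathcal X_\varepsilon$ is contained in $\mathcal C$, and equals $\mathcal C\cap D_\varepsilon$ unless the middle touches $\partial\mathbb D$.

Write $G_\varepsilon=G_{\mathbf D_\varepsilon}(z)$. In both settings, (F2) and Lemma 3 give, on $A_\varepsilon$,
$$\mathbb E[\xi_r(z)\mid\mathcal G_\varepsilon]=G_\varepsilon+O\big(\varepsilon^{-\alpha}(r/\varepsilon)^b+r^{-\alpha}\varepsilon^\Delta\big).\tag{6}$$

**Lemma 4.** $\mathbb P(A_\varepsilon)\le C\varepsilon^\alpha$.

*Proof.* In the second setting this is (F2). In the first, take $\varepsilon=2^{-n}$ and put
$$u_n=\varepsilon^{-\alpha}\mathbb P(A_\varepsilon),\qquad m_n=\mathbb E[G_\varepsilon;A_\varepsilon].$$
Let $T\subset A_{\varepsilon/2}$ be the event that a piece explored between radii $\varepsilon$ and $\varepsilon/2$ touches $\partial\mathbb D$. By Lemma 3, $\mathbb P(T)\le C\varepsilon^\Delta\mathbb P(A_\varepsilon)$.

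On $A_{\varepsilon/2}\setminus T$ we have $\mathcal X_{\varepsilon/2}\subset\mathcal X_\varepsilon$. Apply (F2) at both radii and let $r\to0$. This gives
$$m_{n+1}\le m_n+C2^{-n\Delta}u_n.\tag{7}$$

Now map $(D_\varepsilon,z)$ to $(\mathbb D,0)$. On $A_{\varepsilon/2}\setminus T$, the curve from each $w_j$ reaches $\frac12\mathbb D$ before swallowing $v_1$ or $v_2$. If $\varepsilon^\alpha G_\varepsilon$ is small, the formula for $G$ shows that some arc from a $w_j$ to an adjacent $v_i$ is short.

In that case the event just described is unlikely. To see this, map $(w_j,v_i,w_{3-j})$ to $(0,\pm1,\infty)$ in $\mathbb H$, and let $\zeta$ be the image of $0$. Either $|\zeta|$ is large or $\sin\arg\zeta$ is small. In the first case, use that SLE swallows $\pm1$ in finite time. In the second, use scaling and the fact that SLE does not hit $\pm1$.

Thus, for every $\delta>0$, on $A_\varepsilon$,
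$$\mathbb P(A_{\varepsilon/2}\setminus T\mid\mathcal G_\varepsilon)\le\delta+C_\delta\,\varepsilon^\alpha G_\varepsilon .$$
So $u_{n+1}\le u_n/2+C_1m_n$ for large $n$. Together with (7), this shows that $\max(u_n,2C_1m_n)$ grows at step $n$ by a factor of at most $1+C2^{-n\Delta}$. It is therefore bounded. ∎

We now verify Lemma 1. For a small fixed $\delta>0$, take
$$\varepsilon=r^{1-\delta^3},\qquad R=r^{1-\delta^2},\qquad R'=r^{1-\delta},\qquad \mathcal G=\mathcal G_\varepsilon,\qquad N=B(z,2R').$$
Let $L\subset A_\varepsilon$ be the event that the $\varepsilon$-middle stays in $B(z,R)$ and the $R$-middle stays in $B(z,R')$.

Condition (a) follows from (6) and Lemma 4. Condition (c) follows from Lemmas 3 and 4, because
$$\mathbb P(E_r(z)\setminus L)\le C\varepsilon^\alpha(\varepsilon/R)^\Delta+CR^\alpha(R/R')^\Delta\le Cr^{\alpha+c}.$$

For (b), the area bound holds because $\alpha<2$. On $L$, the curves outside $B(z,R)$ are known from $\mathcal G$. So is $\mathcal C\setminus B(z,R')$. Indeed, if $\eta(t)\notin B(z,R')$, then one of $\eta[0,t]$ and $\eta[t,\infty]$ avoids $B(z,R)$. Hence the $\varepsilon$-middle cannot affect whether $\eta(t)$ is a cut point.

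**The cut point measure.** Lemma 1 now shows that the Minkowski content of $\mathcal C$ exists. It is local and covariant, and it has locally finite intensity. It is nonzero by (F2), since $\mathcal C\supset\mathcal X$.

**The pivotal measure.** In any configuration, take two arcs with disjoint parameter intervals, and a disc on which
$$r^{-\alpha}\mathbf 1\{\text{both arcs meet }B(z,r)\}\,dz$$
converges vaguely. Restrict the limit to the points that are interior to both arcs and visited exactly twice in the whole configuration.

Near such a point, any two choices of arcs coincide. So these countably many local measures are compatible. They glue to a $\sigma$-finite measure $\nu$, which we set to zero elsewhere. This rule is local and covariant for every configuration.

In model (p), Lemma 1 and (F2) show that $\nu|_{\mathcal X}$ has intensity $G_{\mathbf D}(z)\,dz$. So $\nu$ is natural, and by (F4) it is nonzero for CLE.

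### 5.3 The intensity is unique

Let $\mu$ be a natural cut point or pivotal measure. In the corresponding model, put
$$I_{\mathbf D}(A)=\mathbb E\,\mu(A\cap\mathcal X).$$
This family is conformally covariant, and it is locally finite for at least one $\mathbf D$.

Grow the curve from $w_1$ or $w_2$ until a stopping time $\tau$ before any marked point is swallowed. By (F1) and locality,
$$I_{\mathbf D}(A)\ge\mathbb E\,I_{\mathbf D_\tau}(A\cap D_\tau),\quad\text{with equality if }A\subset D_\tau\text{ a.s.}\tag{8}$$
In model (c), locality applies because a subarc passing through a cut point $\eta(t)$ has the same cut points as $\eta$ near that point. Indeed, for small $h$, the piece $\eta[t-h,t+h]$ avoids the two discarded ends and contains all visits near $\eta(t)$.

**Lemma 5.** *There is a constant $c\ge0$ such that $I_{\mathbf D}=c\,G_{\mathbf D}(z)\,dz$ for every $\mathbf D$.*

*Proof. Step 1: smoothness.* We use hypoellipticity, as in Dubédat [D]. Normalize $(v_2,w_1,v_1,w_2)=(0,y,1,\infty)$ in $\mathbb H$, and write $I_y$ for the intensity. Grow from $w_1$, with uniformizing maps $h_s$ fixing $0,1,\infty$. After a time change,
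$$\partial_sh_s=H(y_s,h_s),\qquad H(y,z)=\frac{z(1-z)}{z-y},$$
where $y_s$ is a nondegenerate diffusion on $(0,1)$ whose generator $\mathcal A$ has smooth coefficients.

For compact $K\subset\mathbb H$, the maps $h_1^{-1}$ send $K$ into a fixed compact set, with derivatives bounded above and below. Also, $y_s$ killed on leaving a compact subinterval has a positive continuous transition density in its interior. Apply (8) from a point $y$ where $I_y$ is locally finite. It follows that $\mathcal I=I_y(dz)\,dy$ is locally finite.

Drive all starting points by one Brownian motion. This gives a smooth local flow $\Phi_s(y,z)=(y_s,h_s(z))$. For a test function $\varphi$, define $\varphi_s$ by
$$\varphi_s\circ\Phi_s=\varphi\,|h_s'|^{-d}/\partial_yy_s .$$
Stop at a time $\tau>0$ up to which $\varphi_s$ has support in a fixed compact set and bounded $C^2$ norm. Integrating (8) in $y$ gives $\langle\mathcal I,\varphi\rangle=\mathbb E\langle\mathcal I,\varphi_{s\wedge\tau}\rangle$.

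By Itô's formula, $\varphi_s$ has drift $\mathcal L^*\varphi_s$, where
$$\mathcal L=\mathcal A+H\cdot\nabla_z+\alpha\operatorname{Re}\partial_zH .$$
Dividing by $s$ and letting $s\to0$ gives $\mathcal L\mathcal I=0$ in the sense of distributions.

The vectors $\partial_yH$ and $\partial_y^2H$ span $\mathbb R^2$, since their ratio $(z-y)/2$ is not real. By Hörmander's theorem, $\mathcal I$ has a smooth density $g$, and $\mathcal Lg=0$.

Thus $I_y=g(y,z)\,dz$ for a.e. $y$. Given any $y$, choose an interval around it whose endpoints have this property. Apply (8) at the minimum of its exit time and a small fixed time. The law of the stopped diffusion is absolutely continuous apart from atoms at the endpoints. Since $\mathcal Lg=0$, we obtain $I_y=g(y,z)\,dz$ for this $y$ too.

So $I_{\mathbf D}=g_{\mathbf D}(z)\,dz$, and $g_{\mathbf D_t}(z)$ is a local martingale under growth from $w_1$. The same argument applies to $w_2$. By (F1) and (F2), $G_{\mathbf D_t}(z)$ is also a local martingale.

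*Step 2: a minimum principle.* The ratio $u=g/G\ge0$ is a smooth rotation-invariant function of the four angles. Weighting by $G$ replaces $\mathcal Z$ by $\Psi$ in (F1), by Girsanov's theorem. Hence $L_1u=L_2u=0$, where
$$L_j=\frac\kappa2\partial_{w_j}^2+\kappa(\partial_{w_j}\log\Psi)\,\partial_{w_j}+\sum_{x\ne w_j}\cot\frac{x-w_j}2\,\partial_x$$
and the sum runs over the other three marked points.

Following Zhan's choice of growth speeds [Z2], put
$$a_j=s_{w_jv_1}s_{w_jv_2},\qquad \mathbb L=a_1L_1+a_2L_2,\qquad \ell=v_2-v_1 .$$
We have $a_jL_j\ell=\pm\sin(\ell/2)$, with opposite signs for $j=1,2$. So $\mathbb L$ acts within each open rectangle of configurations $(w_1-v_1,w_2-v_1)$ with $\ell$ fixed, and it is elliptic there.

The function $\Theta=-\log(a_1a_2)\ge0$ tends to infinity at the boundary of the rectangle. With $p_i=\cot\frac{w_j-v_i}2$, the cotangent subtraction formula gives
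$$L_j\Theta=1+\frac\kappa4-\frac{4-\kappa}8(p_1^2+p_2^2)-\frac\rho4(p_1+p_2)^2 .$$
In both models $4-\kappa+2\rho>0$. So, for fixed $\ell$, the function $a_jL_j\Theta$ is bounded above and tends to $-\infty$ as $w_j$ approaches $v_1$ or $v_2$. Consequently $\mathbb L\Theta<0$ outside a compact subset $K$ of the rectangle.

For $\delta>0$, the function $u+\delta\Theta$ attains its minimum. At that point $\mathbb L\Theta\ge0$, so the point lies in $K$. Letting $\delta\to0$ shows that $u$ attains its infimum on $K$. By the strong minimum principle, $u$ depends only on $\ell$. Finally, $L_1u=0$ gives $u'(\ell)=0$. ∎

### 5.4 Uniqueness

By Lemma 5, we may multiply $\nu$ by a constant so that $\mu$ and $\nu$ have the same intensities $I_{\mathbf D}$. These intensities are absolutely continuous, so grid lines can be ignored.

**Cut points.** Fix $v_1,v_2$ and restrict both measures to $\mathcal X$. For an open dyadic square $S\Subset D$, explore $\eta$ from both ends until it enters $S$. Either the explored pieces already show that $\mathcal X\cap S=\varnothing$, or the middle is an instance of (c) with the same set $\mathcal X\cap S$. In both cases the two measures have the same conditional intensity on $S$.

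Given $z$, let $S$ be the square of side $2^{-n}$ containing it. Let $\eta^{(n)}$ be $\eta$ with the middle for $S$ replaced by a straight segment. We have just shown that $(z,\eta^{(n)})$ has the same distribution under the two Campbell measures.

A cut point is visited only once, so $\eta^{(n)}\to\eta$. By dominated convergence, with $z$ in a compact set, the Campbell measures agree. Hence $\mu=\nu$ on $\mathcal X$.

At a cut point, the past and the future touch $\partial D$ in disjoint compact sets. So every cut point belongs to $\mathcal X$ for some $v_1,v_2$ in a fixed countable dense set. Therefore $\mu=\nu$.

**Pivotal points.** First let $D\ne\mathbb C$. Let $\mathcal G_{V,U}$ be the information revealed in (F4), including the pairing. Let $\mathcal X_{V,U}$ be the intersection of the chords within $V$ if there are exactly two chords, and the empty set otherwise. By Lemma 5, the restrictions of $\mu$ and $\nu$ to $\mathcal X_{V,U}$ have the same conditional intensity given $\mathcal G_{V,U}$. By (F2), its density is bounded by a constant on each compact subset of $V$.

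A pivotal point $z$ is visited exactly twice. For small $U\ni z$, the two visits belong to different excursions into $U$. By local finiteness and continuity of the loops, no other excursion meets a small enough $V\ni z$. So countably many sets $\mathcal X_0=\mathcal X_{V_0,U_0}$ cover the pivotal points. Fix one, and restrict both measures to $\mathcal X_0\cap K$, where $K\subset V_0$ is compact.

For $z$ in this set and $n$ large, let $U\subset V_0$ be the dyadic square of side $2^{-n}$ containing $z$. Let $V$ be the largest dyadic square with $z\in V\Subset U$ that leaves exactly two chords. For deterministic $V$ and $U$, this selection event is decided by $\mathcal G_{V,U}$. On it, $\mathcal X_0\cap V$ is either $\mathcal X_{V,U}$ or empty, according to whether the two chords lie on different chords of the first exploration. This too is decided by $\mathcal G_{V,U}$.

Let $\Gamma^{(n)}$ be the revealed configuration, with straight segments in place of the two chords. Summing over $V$ and $U$ shows that $(z,\Gamma^{(n)})$ has the same distribution under the two Campbell measures. Since $\Gamma^{(n)}$ differs from $\Gamma$ only within $\overline U$, it converges to $\Gamma$. Hence $\mu=\nu$ on $\mathcal X_0\cap K$, and so everywhere.

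Finally, in a whole-plane CLE, the components containing the origin inside the loops around it exhaust $\mathbb C$, and each carries a CLE [GMQ]. By locality, $\mu=\nu$ in the whole plane as well. This completes the proof of the theorem. ∎
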